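\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmq}[thm]{Remark}
\newtheorem*{assu}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\mathrm d}
\newcommand{\px}{\mathrm x}

\title{Second-order accuracy of the OBABO Langevin sampler\\ without third derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unadjusted OBABO discretization of the underdamped Langevin diffusion is analysed for potentials that are strongly convex and have an $L$-Lipschitz gradient. Nothing is assumed on higher derivatives, and the target need not be a product. With time-step $\delta$ in dimension $d$, the equilibrium bias is shown to be of order $\delta^2\sqrt d$ in every Wasserstein distance $\W_p$, $p<\infty$. Up to a logarithm, the same holds in total variation for the law of the position. In both senses, an accuracy $\varepsilon$ is thus reached with $d^{1/4}/\sqrt\varepsilon$ gradient evaluations up to logarithms, and these exponents are optimal for the scheme. Under the same assumptions, the bounds of Monmarch\'e were $\sqrt d/\varepsilon$ and $d/\varepsilon$. The dimension-free contraction of the chain is also extended to all time-steps and frictions $\gamma$ with $\delta\sqrt L<2\tanh(\gamma\delta/2)$.
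\end{abstract}

\section{Introduction}

Let $U\in\mathcal C^2(\R^d)$, let $\gamma>0$ and let $B$ be a Brownian motion. The underdamped Langevin diffusion
\[
\dd X_t=V_t\,\dd t,\qquad \dd V_t=-\na U(X_t)\,\dd t-\gamma V_t\,\dd t+\sqrt{2\gamma}\,\dd B_t
\]
preserves the probability measure $\pi\propto e^{-H}$, where $H(x,v)=U(x)+|v|^2/2$. It is used to sample the position marginal $\pi^\px\propto e^{-U}$. One of its usual discretizations, called OBABO, places a Verlet step between two partial refreshments of the velocity, and costs one gradient per iteration.

For strongly convex potentials with Lipschitz gradient, Monmarch\'e \cite{Mon} proved that this chain contracts Wasserstein distances at a dimension-free rate. He deduced that $\sqrt d/\varepsilon$ iterations give an accuracy $\varepsilon$, and that $d^{1/4}/\sqrt\varepsilon$ iterations suffice if the target is also separable with a regular Hessian. We show that these extra conditions are unnecessary. Informally, our results are the following (see Section~\ref{sec:related} for a quantitative comparison with earlier work).

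\begin{itemize}
\item The Wasserstein bias is of order $\delta^2\sqrt d$ for every $p<\infty$. The pathwise error of a Verlet step is in general only $O(\delta^2\sqrt d)$, but at equilibrium most of this error merely rearranges $\pi$. We give an exact formula for the effect on a test function. Its main term involves only the Hermite coefficients of degrees $1$ and $3$ in the velocity, and is $O(\delta^3\sqrt d)$. A cancellation of this type was recently found in $\W_2$, for a different integrator, by Chen, Chewi, Lu and Zhang \cite{CCLZ}.
\item The law of the position has total variation bias $O(\delta^2\sqrt d\ln(1/\delta))$. This does not follow from the Wasserstein bound and the usual regularization estimate, whose singularity $t^{-3/2}$ in short time is too strong. The Hermite structure allows us to replace it by $t^{-1}$. To our knowledge, this is the first $d^{1/4}$ total variation guarantee for a standard Langevin discretization without a condition on third derivatives.
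\item The contraction holds under a single explicit condition on $(\delta,\gamma)$, which is sharp in two limiting regimes.
\end{itemize}

Section~\ref{sec:def} contains the definitions and Section~\ref{sec:main} the statements. Contraction and regularization are proved in Section~\ref{sec:chain}, and the bias estimates in Section~\ref{sec:bias}.

\section{Definitions}\label{sec:def}

\subsection{The OBABO chain}

Fix $\delta>0$, and set $\eta=e^{-\gamma\delta/2}$ and $\beta=\eta^2$. The Verlet map $\Phi(x,v)=(x',v')$ is given by
\[
u=v-\tfrac\delta2\na U(x),\qquad x'=x+\delta u,\qquad v'=u-\tfrac\delta2\na U(x').
\]
We call $u$ the half-step velocity, and write $P_Vf=f\circ\Phi$. Let $P_O$ be the kernel that keeps $x$ and replaces $v$ by $\eta v+\sqrt{1-\eta^2}\,\xi$, with $\xi\sim\mathcal N(0,I_d)$. It satisfies $\pi P_O=\pi$. The OBABO chain has kernel $P=P_OP_VP_O$.

Our estimates depend on the friction through
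\[
\omega=\frac2\delta\tanh\frac{\gamma\delta}2=\frac2\delta\,\frac{1-\beta}{1+\beta}.
\]
We have $\omega\le\gamma$, and $\omega\ge0.9\gamma$ when $\gamma\delta\le1$.

\subsection{Distances}

Let $\mathcal P_p$ be the set of laws on $\R^{2d}$ with a finite moment of order $p$. We denote by $\W_{p,\omega}$ the Wasserstein distance of order $p$ for the norm $|(x,v)|_\omega^2=|x|^2+|v|^2/\omega^2$, and by $\W_p$ the Euclidean one. The position marginal of $\nu$ is $\nu^\px$, and $\|\nu-\mu\|_{TV}=\sup_{|f|\le1}|\nu(f)-\mu(f)|$. This supremum may be restricted to $\mathcal C^1_b$, the bounded functions with bounded continuous gradient.

Tensors carry the Hilbert--Schmidt norm $|\cdot|$, and $A:A'$ is the associated scalar product. The norm $\|\cdot\|_p$ is that of $L^p(\pi)$. The letters $C,c$ denote positive numerical constants, and $C_p,c_p$ constants that depend only on $p$. They may change from line to line.

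\section{Main results}\label{sec:main}

The following condition is in force throughout.

\begin{assu}
$U\in\mathcal C^2(\R^d)$, and $mI_d\le\na^2U\le LI_d$ for some $0<m\le L$.
\end{assu}

We write $x_\star$ for the minimizer of $U$, and $\kappa=L/m$ for the condition number.

\subsection{Dimension-free convergence rate}

\begin{thm}\label{thm:contract}
Suppose that $\omega^2>L$, that is, $\delta\sqrt L<2\tanh(\gamma\delta/2)$. Let
\[
\rho=\frac m\omega\Big(1-\frac L{\omega^2}\Big).
\]
Two OBABO chains driven by the same Gaussian variables satisfy, for all $n\ge0$,
\[
|z_n-z_n'|_\omega\le8(1-\delta\rho)^{n/2}|z_0-z_0'|_\omega .
\]
Hence $\W_{p,\omega}(\nu P^n,\mu P^n)\le8(1-\delta\rho)^{n/2}\W_{p,\omega}(\nu,\mu)$ for all $p\ge1$ and $\nu,\mu\in\mathcal P_p$. The chain has a unique invariant law $\pi_\delta$, and $\pi_\delta$ has moments of all orders.
\end{thm}

The proof is in Section~\ref{sec:contract}.

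\begin{rmq}
Theorem 1 of \cite{Mon} requires $\gamma\ge2\sqrt L$ and $\delta\le m/(33\gamma^3)$. These conditions imply $\omega^2\ge3L$, and then $\rho$ is at least twice the rate $m/(3\gamma)$ given there.

As $\delta\to0$, our condition becomes $\gamma>\sqrt L$. This is the limit, for $m/L\to0$, of the necessary and sufficient condition for the diffusion recalled in \cite[Section 3.1]{Mon}. As $\gamma\to\infty$, it becomes $\delta\sqrt L<2$, the stability threshold of the Verlet scheme.
\end{rmq}

\subsection{Equilibrium bias and efficiency}

The Wasserstein analysis rests on the following bound for one deterministic step.

\begin{prop}\label{prop:verlet}
If $\omega^2\ge L$, then $\W_{p,\omega}(\pi P_V,\pi)\le C_p\,\omega^2\delta^3\sqrt d$ for all $p\in[2,\infty)$.
\end{prop}

Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $\omega^2\ge2L$. For all $p\in[2,\infty)$, $\nu\in\mathcal P_p$ and $n\ge0$,
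\begin{equation}\label{eq:mainW}
\W_{p,\omega}(\nu P^n,\pi)\le8e^{-\rho\delta n/2}\,\W_{p,\omega}(\nu,\pi)+C_p\frac{\omega^3}m\,\delta^2\sqrt d .
\end{equation}
If $\nu\in\mathcal P_1$ and $n\delta\omega\ge4$, then, with $\mathcal I_n=C\omega e^{-c\rho\delta n}\W_{1,\omega}(\nu,\pi)$,
\begin{align}
\|(\nu P^n)^\px-\pi^\px\|_{TV}&\le\mathcal I_n+C(\omega\delta)^2\sqrt d\,\Big(\frac\omega{\sqrt m}+\ln\frac4{\omega\delta}\Big),\label{eq:mainX}\\
\|\nu P^n-\pi\|_{TV}&\le\mathcal I_n+C(\omega\delta)^2\sqrt d\,\Big(\frac\omega{\sqrt m}+(\omega\delta)^{-1/3}\Big).\label{eq:mainXV}
\end{align}
\end{thm}

Taking $\nu=\pi_\delta$ and $n\to\infty$ shows that the last term of each inequality bounds the corresponding equilibrium bias. Proposition~\ref{prop:verlet} and \eqref{eq:mainW} are proved in Section~\ref{sec:W}, and the other two inequalities in Section~\ref{sec:TV}.

\begin{cor}\label{cor:eff}
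Take $\gamma=2\sqrt L$, and let $\nu$ be the law of $(x_\star,\xi)$ with $\xi\sim\mathcal N(0,I_d)$. Let $\varepsilon\in(0,1)$ and $\ell=\ln(2\kappa d/\varepsilon)$. In each of the following cases, there is a time-step for which the bound holds for all $n$ in the stated range:
\begin{align*}
\sqrt m\,\W_{p,\omega}(\nu P^n,\pi)&\le\varepsilon&&\text{for }n\ge C_p\,\kappa^{5/4}d^{1/4}\varepsilon^{-1/2}\,\ell,\\
\|(\nu P^n)^\px-\pi^\px\|_{TV}&\le\varepsilon&&\text{for }n\ge C\,\kappa^{5/4}d^{1/4}\varepsilon^{-1/2}\,\ell^{3/2},\\
\|\nu P^n-\pi\|_{TV}&\le\varepsilon&&\text{for }n\ge C\big(\kappa^{5/4}d^{1/4}\varepsilon^{-1/2}+\kappa\,d^{3/10}\varepsilon^{-3/5}\big)\ell.
\end{align*}
\end{cor}

\begin{rmq}\label{rmq:sharp}
The powers of $d$ and $\varepsilon$ in the first two lines cannot be improved by any choice of $\gamma>0$ and of a stable step $\delta<2/\sqrt L$. Indeed, for $U=L|x|^2/2$,
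\[
\sqrt L\,\W_2(\pi_\delta^\px,\pi^\px)\ge L\delta^2\sqrt d/8,\qquad\|\pi^\px_\delta-\pi^\px\|_{TV}\ge c\min(1,L\delta^2\sqrt d).
\]
Moreover, if the position error from the above $\nu$, in either sense, is at most $\varepsilon\le c$ for all $n\ge N$, then $N\ge c\,d^{1/4}\varepsilon^{-1/2}$.
\end{rmq}

The corollary and the remark are checked in Section~\ref{sec:end}.

\subsection{Conclusion and related works}\label{sec:related}

Table~\ref{tab} gives the number of gradient evaluations for bounded $\kappa$, with logarithms omitted.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|}
\hline
Scheme & Extra assumption & Wasserstein & Total variation\\\hline
OBABO \cite{Mon} & none & $\sqrt d/\varepsilon$ & $d/\varepsilon$\\
OBABO \cite{Mon} & Lipschitz Hessian & $\sqrt{d/\varepsilon}$ & $d^{3/4}/\sqrt\varepsilon$\\
OBABO \cite{Mon} & separable, regular Hessian & $d^{1/4}/\sqrt\varepsilon$ & $\sqrt{d/\varepsilon}$\\
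Midpoint \cite{CCLZ} & none & $d^{1/4}/\sqrt\varepsilon$ ($p=2$) & --\\\hline
OBABO, this work & none & $d^{1/4}/\sqrt\varepsilon$ (all $p$) & $d^{1/4}/\sqrt\varepsilon$ (position)\\
 & & & $d^{3/10}/\varepsilon^{3/5}$ (joint law)\\\hline
\end{tabular}
\caption{Efficiency bounds. The total variation bounds of \cite{Mon} are for the joint law.}\label{tab}
\end{table}

Concerning contraction, Leimkuhler, Paulin and Whalley \cite{LPW} already obtained the rate $m/L$ per step, with $\delta$ of order $L^{-1/2}$. Bou-Rabee \cite{BR} showed that this order cannot be improved from a cold start. The contribution of Theorem~\ref{thm:contract} is therefore the range of parameters, not the order of the rate. Its proof uses the heavy-ball form of the chain, as in \cite{BR}. Conditions of a similar kind for the deterministic heavy-ball method come from the circle criterion \cite{UPS}.

Concerning the bias, the second-order estimates we know for Verlet-based samplers all involve third derivatives \cite{Mon,GLMM,MV}. Without such a condition, the Wasserstein bound of \cite{Mon,GLMM} is $\delta\sqrt d$. Zhang, Altschuler and Chewi \cite{ZAC} reach $d^{1/4}$ in R\'enyi divergence, which is stronger than total variation. They need a Hessian that is Lipschitz in Frobenius norm, and add a correction step to OBABO.

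Pedrotti and Whalley \cite{PW} showed that cancellations at equilibrium can replace third derivatives for the overdamped Euler scheme. The closest work to ours is \cite{CCLZ}. It proves the bound $\kappa^{5/4}d^{1/4}\varepsilon^{-1/2}$ in $\W_2$ for an exponential midpoint scheme with two gradients per step, improving on the $d^{1/3}$ of the randomized midpoint method \cite{SL}. The idea of measuring the one-step error in a negative Sobolev norm, and of turning this into a transport bound by interpolation, is due to that paper. For $p=2$ our bound has the same order as theirs. What is new here is the formula for the Verlet step (Proposition~\ref{prop:formula}), the distances with $p>2$, and the total variation estimates.

Our optimality statement concerns the OBABO chain only. More elaborate algorithms have a smaller query complexity in $d$, see \cite{Picard,Cloud,OAI}. We do not know whether the factor $\kappa^{5/4}$, or the exponent $3/10$ for the joint law, is sharp.

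\section{Study of the chain}\label{sec:chain}

Replace $(x,U,\delta)$ by $(\omega x,U(\cdot/\omega),\omega\delta)$, keeping $v$ and $\eta$. This gives another OBABO chain. It divides $m$ and $L$ by $\omega^2$, multiplies $\W_{p,\omega}$ by $\omega$, and preserves total variation. Until Section~\ref{sec:end} we may therefore assume that $\omega=1$. Then $0\le\na^2U\le I_d$, $\rho=m(1-L)\le1/4$, and
\begin{equation}\label{eq:units}
0<\delta<2,\qquad \tfrac\delta2(1+\beta)=1-\beta\in[\delta/2,\delta].
\end{equation}

\subsection{Contraction}\label{sec:contract}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
In this proof, $x_n,v_n,u_n,F_n$ denote the differences between the two chains of, respectively, the positions, velocities, half-step velocities and gradients. We have $F_n=Q_nx_n$ for a symmetric matrix with $mI_d\le Q_n\le LI_d$. Hence $m|x_n|^2\le F_n\cdot x_n$ and $|F_n|^2\le L\,F_n\cdot x_n$.

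For $n\ge1$, the scheme gives $u_n=\beta u_{n-1}-\frac\delta2(1+\beta)F_n$ and $x_{n+1}=x_n+\delta u_n$. Set
\[
y_n=\frac{2u_{n-1}}{1+\beta},\qquad\chi_n=x_n+\beta y_n,\qquad N_n=|\chi_n|^2+\beta|y_n|^2,\qquad e_n=y_n+\frac{2F_n}{1+\beta}.
\]
By \eqref{eq:units}, $y_{n+1}=\beta y_n-\delta F_n$ and $\chi_{n+1}=\chi_n-\delta F_n$. Expanding and completing the square,
\begin{align*}
N_n-N_{n+1}&=2\delta\big(F_n\cdot x_n-|F_n|^2\big)+\beta(1-\beta^2)|e_n|^2\\
&\ge2\delta\rho\big(|x_n|^2+\beta(1+\beta)|e_n|^2\big),
\end{align*}
where we used $1-\beta\ge\delta/2\ge2\delta\rho$. Next, $\sqrt{N_n}$ is the norm of
\[
(\chi_n,\eta y_n)=\Big(x_n-\frac{2\beta F_n}{1+\beta},\,-\frac{2\eta F_n}{1+\beta}\Big)+(\beta e_n,\eta e_n).
\]
The first vector on the right has squared norm $|x_n|^2-\frac{4\beta}{1+\beta}(F_n\cdot x_n-|F_n|^2)\le|x_n|^2$. Therefore $N_n\le2(|x_n|^2+\beta(1+\beta)|e_n|^2)$, and $N_{n+1}\le(1-\delta\rho)N_n$.

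At the first step, $y_1=(2\eta v_0-\delta F_0)/(1+\beta)$ and $\chi_1=x_0+y_1$. Since $2\eta\le1+\beta$ and $0\le\delta Q_0\le2I_d$, both $|\chi_1|$ and $\eta|y_1|$ are at most $|x_0|+|v_0|$. So $N_1\le4|(x_0,v_0)|^2$.

At the last step, $|x_n|^2\le2N_n$, and $v_n=\eta(u_{n-1}-\frac\delta2F_n)$ gives $|v_n|\le\eta|y_n|+|x_n|$. So $|(x_n,v_n)|^2\le8N_n$. As $\delta\rho\le1/2$, the pathwise bound follows.

The Wasserstein bound is obtained by coupling the initial conditions optimally. Some power of $P$ is then a strict contraction of the complete space $\mathcal P_p$, for each $p$, which yields $\pi_\delta$. Finally $P^n(z,\cdot)\to\pi_\delta$ weakly for every $z$, so there is no other invariant law.
\end{proof}

\subsection{Regularization}

Let $K=P_O^2P_V$, so that $P_OP^k=K^kP_O$. We compensate a change of the initial point by a shift of the noise, a method used for the diffusion in \cite{GW}. Multi-step regularization bounds for OBABO are given in \cite{BCS}. We need in addition the directional estimate (ii) and the factor $t^{-1/2}$ in (iii).

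\begin{prop}\label{prop:reg}
Suppose that $L\le1/2$ and $\delta\le1/4$. Let $f\in\mathcal C^1_b$ with $|f|\le1$, let $k\ge2$, and set $t=k\delta$ and $\sigma_k^2=K^k(f^2)-(K^kf)^2\le1$.
\begin{enumerate}
\item[(i)] If $t\le2$, then $|\na_xK^kf|\le Ct^{-3/2}\sigma_k$ and $|\na_vK^kf|\le Ct^{-1/2}\sigma_k$.
\item[(ii)] If $t\le2$ and $f$ depends only on $x$, then $|\na_xK^kf-t^{-1}\na_vK^kf|\le Ct^{-1/2}$.
\item[(iii)] If $t\ge2$, then $|\na K^kf|\le Ct^{-1/2}e^{-cmt}$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $u_{-1}=v_0$, $\tau_0=\delta/2$, and $\tau_j=\delta(1+\beta)/2$ for $j\ge1$. With independent standard Gaussian vectors $\xi_j$, the chain with kernel $K$ is
\[
u_j=\beta u_{j-1}-\tau_j\na U(x_j)+\sqrt{1-\beta^2}\,\xi_j,\qquad x_{j+1}=x_j+\delta u_j,
\]
with $v_k=u_{k-1}-\frac\delta2\na U(x_k)$. Take deterministic vectors $a_0=a$, $b_{-1}=b$, $b_0,\dots,b_{k-1}$ and $a_{j+1}=a_j+\delta b_j$, such that $a_k=0$. Define
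\[
\zeta_j=(1-\beta^2)^{-1/2}\big(b_j-\beta b_{j-1}+\tau_j\na^2U(x_j)a_j\big).
\]
View the trajectory as a function of $(x_0,v_0,\xi_0,\dots,\xi_{k-1})$, and differentiate it in the direction $(a,b,\zeta_0,\dots,\zeta_{k-1})$. By induction, $x_j$ has derivative $a_j$ and $u_j$ has derivative $b_j$. Thus $(x_k,v_k)$ has derivative $(0,b_{k-1})$.

Suppose that $b_{k-1}=0$, or that $f$ depends only on $x$. Then $f(x_k,v_k)$ has derivative $0$. Since $\zeta_j$ depends only on $\xi_0,\dots,\xi_{j-1}$, Gaussian integration by parts gives
\[
\na K^kf\cdot(a,b)=-\E\Big[f(x_k,v_k)\sum_{j=0}^{k-1}\zeta_j\cdot\xi_j\Big].
\]
The sum is a centered martingale, and $1-\beta^2\ge\delta/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bismut}
|\na K^kf\cdot(a,b)|^2\le\frac{2\sigma_k^2}\delta\sum_{j=0}^{k-1}\big(|b_j-\beta b_{j-1}|+\delta|a_j|\big)^2.
\end{equation}

For (ii), take $b_j=-a/t$ for all $j\ge-1$. Then $|b_j-\beta b_{j-1}|+\delta|a_j|\le3\delta|a|/t$, and \eqref{eq:bismut} is at most $18|a|^2/t$.

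For (i), take
\[
b_j=\Big(1-\frac{j+1}k\Big)b-\frac{6(j+1)(k-1-j)}{k(k^2-1)}\Big(\frac a\delta+\frac{k-1}2\,b\Big).
\]
Then $b_{k-1}=0$ and $\delta\sum_{j=0}^{k-1}b_j=-a$. With $M=|b|+|a|/t$, we have $|b_j|\le3M$, $|b_j-b_{j-1}|\le9M/k$ and $|a_j|\le4tM$. Since $1-\beta\le\delta\le2/k$, the right side of \eqref{eq:bismut} is at most $C\sigma_k^2M^2/t$.

For (iii), note that $K^j=P_OP^{j-1}P_OP_V$. The pathwise bound of Theorem~\ref{thm:contract} thus gives
\[
|\na K^jh|^2\le Ce^{-\rho\delta j}K^j|\na h|^2,\qquad h\in\mathcal C_b^1 .
\]
Let $n_0=\lceil1/\delta\rceil$, $N=\lfloor k/n_0\rfloor\ge t/4$ and $h_i=K^{k-in_0}f$. Applying (i) to $h_{i+1}$ over $n_0$ steps, and then the last inequality,
\[
1\ge\sum_{i=0}^{N-1}K^{in_0}\big(K^{n_0}(h_{i+1}^2)-h_i^2\big)\ge c\sum_{i=0}^{N-1}K^{in_0}|\na h_i|^2\ge c\,|\na h_0|^2\sum_{i=0}^{N-1}e^{\rho i}.
\]
The last sum is at least $Ne^{\rho(N-1)/2}$, and $\rho\ge m/2$.
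\end{proof}

\section{Bias analysis}\label{sec:bias}

In this section, $p\in[2,\infty)$ and $q=p/(p-1)$.

\subsection{The Verlet step at equilibrium}

For a family $W=(W_1,\dots,W_d)$ of functions of $x$ with values in a Euclidean space, set
\[
\na^*W=\sum_{i=1}^d(\partial_iU\,W_i-\partial_iW_i).
\]
This is the adjoint of $\na$ in $L^2(\pi^\px)$.

\begin{lem}\label{lem:div}
If $W\in\mathcal C^1_b$, then $\|\na^*W\|_q\le C_p(\|\na W\|_q+\|W\|_q)$.
\end{lem}

\begin{proof}
By approximation, we may assume that $W$ is smooth with compact support. Since mollification preserves the bounds on $\na^2U$, we may also assume that $U$ is smooth. For $p=2$, two integrations by parts give
\[
\|\na^*W\|_2^2=\sum_{i,j}\pi^\px\big(\partial_iW_j\cdot\partial_jW_i+\partial_{ij}U\;W_i\cdot W_j\big)\le\|\na W\|_2^2+\|W\|_2^2 .
\]
This case is enough for $\W_2$ and for total variation.

For $p>2$, let $\mathcal B=1+\na^*\na$. We use Bakry's theorem \cite{Bak}, see also \cite{CD}: for a smooth convex $U$, the Riesz transform $\mathcal R=\na\mathcal B^{-1/2}$ is bounded on $L^p(\pi^\px)$ by a constant that depends only on $p$. The bound extends to functions $f$ with values in a Euclidean space. Indeed, apply it to $f\cdot\xi$ for a standard Gaussian vector $\xi$, and use $|\mathcal Rf|^p\le\E|\mathcal R(f\cdot\xi)|^p$. By duality, $\mathcal R^*$ has norm at most $C_p$ on $L^q$.

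On vector fields, let $\mathcal B_1=\mathcal B+\na^2U$, where $\mathcal B$ acts componentwise. The commutation $\na\mathcal B=\mathcal B_1\na$ gives $\mathcal R=\mathcal B_1^{-1/2}\na$. Hence
\[
\na^*W=\mathcal R^*\mathcal B_1^{1/2}W,\qquad\mathcal B^{1/2}W=\mathcal B^{-1/2}W+\mathcal R^*\na W .
\]
As $\mathcal B^{-1/2}$ is a contraction of $L^q$, it remains to bound $\mathcal B_1^{1/2}-\mathcal B^{1/2}$ on $L^q$. This operator is a numerical multiple of
\[
\int_0^\infty\sqrt\lambda\,(\lambda+\mathcal B_1)^{-1}\,\na^2U\,(\lambda+\mathcal B)^{-1}\,\dd\lambda .
\]
Since $\na^2U\ge0$, the Feynman--Kac formula gives $|e^{-t\mathcal B_1}W|\le e^{-t\mathcal B}|W|$. So both resolvents have norm at most $(1+\lambda)^{-1}$ on $L^q$, and the integral has norm at most $C$.
\end{proof}

Let $\mathsf h_1(v)=v$, $\mathsf h_2(v)=v\otimes v-I_d$, $\mathsf h_3,\mathsf h_4$ be the Hermite tensors. For $G\in\mathcal C^1_b(\R^{2d})$ and $\xi\sim\mathcal N(0,I_d)$, define
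\[
\hat G_j(x)=\E[G(x,\xi)\mathsf h_j(\xi)],\qquad\Lambda(G)=\pi^\px\Big(\na^2U:\big(3\na\hat G_1-\na^*\hat G_3\big)\Big).
\]
The functional $\Lambda$ will be the leading term of the error.

\begin{lem}\label{lem:Lambda}
For all $G\in\mathcal C^1_b$ and $\theta\ge0$,
\begin{align}
|\Lambda(G)|&\le C_p\sqrt d\,\|\na G\|_q,\label{eq:La}\\
|\Lambda(G)|&\le C\sqrt d\,\big(\|\na_xG-\theta\na_vG\|_\infty+(1+\theta)\|G\|_\infty\big).\label{eq:Lb}
\end{align}
\end{lem}

\begin{proof}
Since $|\na^2U|\le\sqrt d$, Lemma~\ref{lem:div} gives
\[
|\Lambda(G)|\le C_p\sqrt d\,\big(\|\na\hat G_1\|_q+\|\na\hat G_3\|_q+\|\hat G_3\|_q\big).
\]
For a function $h$ with values in a Euclidean space, the Gaussian $L^2$ norm of its component in the $j$-th chaos is $|\E[h(\xi)\otimes\mathsf h_j(\xi)]|/\sqrt{j!}$. Nelson's hypercontractivity \cite{Nel}, which for $q=2$ is just orthogonality, therefore yields
\begin{equation}\label{eq:nelson}
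|\E[h(\xi)\otimes\mathsf h_j(\xi)]|\le\sqrt{j!}\,(q-1)^{-j/2}\big(\E|h(\xi)|^q\big)^{1/q}.
\end{equation}
We also have $\na\hat G_j=\E[\na_xG\otimes\mathsf h_j]$ and, by Gaussian integration by parts, $\hat G_{j+1}=\E[\na_vG\otimes\mathsf h_j]$. With \eqref{eq:nelson}, this proves \eqref{eq:La}. For \eqref{eq:Lb}, take $q=2$, write
\[
\na\hat G_j=\E[(\na_xG-\theta\na_vG)\otimes\mathsf h_j]+\theta\hat G_{j+1},
\]
and use $|\hat G_j|\le\sqrt{j!}\,\|G\|_\infty$.
\end{proof}

Let $\Psi_s(z)=(X_s,V_s)$ be the Hamiltonian flow, with generator $\mathcal L_H=v\cdot\na_x-\na U\cdot\na_v$. It is $\mathcal C^1$, and it preserves volume and $\pi$. For $r\in[0,1]$ and $s\in[0,\delta]$, set
\[
\mathcal E=\Phi-\Psi_\delta,\qquad T_r=\Psi_\delta+r\mathcal E,\qquad J_{r,s}(z)=DT_r(z)\,D\Psi_s(z)^{-1}.
\]
Thus $T_r$ interpolates between the exact flow and the Verlet map. Let $A_s(x,v)=(x+sv,v)$ be the free transport, and let $|(x,v)|_*=|x|+\delta|v|$.

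\begin{lem}\label{lem:jac}
For all $y\in\R^{2d}$, $|(J_{r,s}-A_{\delta-s})y|_*\le C\delta^2|y|_*$. In particular, $J_{r,s}$ has Euclidean operator norm at most $C$.
\end{lem}

\begin{proof}
For $|s|\le\delta$, the position component $a_s$ of $D\Psi_sy$ solves $\ddot a_s=-\na^2U(X_s)a_s$, and its velocity component is $\dot a_s$. Gronwall's lemma gives $|a_s|\le C|y|_*$. Integrating the equation once and twice, we get $|(D\Psi_s-A_s)y|_*\le C\delta^2|y|_*$.

The same bound holds for $D\Phi-A_\delta$, by differentiating the formula for $\Phi$, and hence for $DT_r-A_\delta$. To conclude, use $D\Psi_s(z)^{-1}=D\Psi_{-s}(\Psi_sz)$, $A_\delta A_{-s}=A_{\delta-s}$ and $|A_sy|_*\le2|y|_*$.
\end{proof}

\begin{prop}\label{prop:formula}
Let $w(s)=s(\delta-s)/2$. There are vector fields $R_r$ with $\||R_r|_*\|_p\le C_p\delta^5\sqrt d$ such that, for all $g\in\mathcal C_b^1$, with $G_{r,s}=g\circ T_r\circ\Psi_{-s}$,
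\begin{equation}\label{eq:formula}
\frac{\dd}{\dd r}\pi(g\circ T_r)=\int_0^\delta w(s)\,\Lambda(G_{r,s})\,\dd s+\pi\big((\na g\circ T_r)\cdot R_r\big).
\end{equation}
\end{prop}

\begin{proof}
Let $F_s=\na U(X_s)$, so that $\dot F_s=\na^2U(X_s)V_s$ and $|\dot F_s|\le|V_s|$. Write $\Phi_x$ for the position component of $\Phi$. Integration by parts in time shows that the two components of $\mathcal E$ are
\begin{equation}\label{eq:E}
\begin{aligned}
\mathcal E_x&=\int_0^\delta(\delta-s)(F_s-F_0)\,\dd s=\int_0^\delta\frac{(\delta-s)^2}2\,\dot F_s\,\dd s,\\
\mathcal E_v&=\int_0^\delta\Big(\frac\delta2-s\Big)\dot F_s\,\dd s+\frac\delta2\big(\na U(X_\delta)-\na U(\Phi_x)\big).
\end{aligned}
\end{equation}
Set $y_s=(w(s)\dot F_s,\,w'(s)\dot F_s)$. We have $w'=\delta/2-s$ and $w+(\delta-s)w'=(\delta-s)^2/2$. So $\mathcal E$ equals $\int_0^\delta A_{\delta-s}y_s\,\dd s$, plus a velocity term of norm at most $\delta|\mathcal E_x|/2$. Define
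\[
R_r=\mathcal E-\int_0^\delta J_{r,s}\,y_s\,\dd s .
\]
Since $|y_s|_*\le\delta^2|V_s|$, Lemma~\ref{lem:jac} gives $|R_r|_*\le C\delta^4\int_0^\delta|V_s|\,\dd s$. Under $\pi$, each $V_s$ is a standard Gaussian vector, which gives the bound on $R_r$.

The left side of \eqref{eq:formula} equals $\pi((\na g\circ T_r)\cdot\mathcal E)$. By the chain rule,
\begin{equation}\label{eq:chain}
\na g(T_rz)\cdot J_{r,s}(z)y=\na G_{r,s}(\Psi_sz)\cdot y .
\end{equation}
Since $\Psi_s$ preserves $\pi$, the contribution of $\mathcal E-R_r$ is therefore
\[
\int_0^\delta\Big[w(s)\,\pi\big(\na_xG_{r,s}\cdot\na^2U\,v\big)+w'(s)\,\pi\big(\na_vG_{r,s}\cdot\na^2U\,v\big)\Big]\dd s .
\]
Let $S=\na^2U(x):\mathsf h_2(v)$. Integration by parts in $v$ turns the second expectation into $\pi(SG_{r,s})$. The function $G_{r,s}\circ\Psi_s$ does not depend on $s$, so $\partial_sG_{r,s}=-\mathcal L_HG_{r,s}$. As $w(0)=w(\delta)=0$, an integration by parts in $s$ turns the whole expression into
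\[
\int_0^\delta w(s)\Big[\pi\big(\na_xG_{r,s}\cdot\na^2U\,v\big)+\pi\big(S\,\mathcal L_HG_{r,s}\big)\Big]\dd s .
\]
This step gains one power of $\delta$, and it puts the derivative on the test function rather than on $\na^2U$.

It remains to identify the bracket with $\Lambda(G)$, for $G=G_{r,s}$. Its first term is $\pi^\px(\na^2U:\na\hat G_1)$. For the second, use
\[
v_i(\mathsf h_2)_{jk}=(\mathsf h_3)_{ijk}+\mathbf 1_{i=j}v_k+\mathbf 1_{i=k}v_j,\qquad\E[\partial_{v_i}G\,(\mathsf h_2)_{jk}]=(\hat G_3)_{ijk}.
\]
These identities give
\[
\E\big[(\mathsf h_2)_{jk}\,\mathcal L_HG\big]=\partial_j(\hat G_1)_k+\partial_k(\hat G_1)_j-(\na^*\hat G_3)_{jk}.
\]
Hence $\pi(S\mathcal L_HG)=\pi^\px(\na^2U:(2\na\hat G_1-\na^*\hat G_3))$, as required.
\end{proof}

\subsection{Wasserstein bias}\label{sec:W}

\begin{proof}[Proof of Proposition~\ref{prop:verlet}]
Let $\mu_r$ be the image of $\pi$ by $T_r$, so that $\mu_0=\pi$ and $\mu_1=\pi P_V$. By \eqref{eq:chain} and Lemma~\ref{lem:jac}, $\|\na G_{r,s}\|_q\le C\|\na g\|_{L^q(\mu_r)}$. Moreover $\int_0^\delta w=\delta^3/12$ and $|R_r|\le2|R_r|_*/\delta$. Thus \eqref{eq:formula} and \eqref{eq:La} give
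\begin{equation}\label{eq:speed}
\Big|\frac{\dd}{\dd r}\mu_r(g)\Big|\le D\,\|\na g\|_{L^q(\mu_r)},\qquad D=C_p\delta^3\sqrt d .
\end{equation}
Consequently, every $\varphi\in\mathcal C_c^\infty((0,1)\times\R^{2d})$ satisfies
\[
\Big|\int_0^1\mu_r(\partial_r\varphi)\,\dd r\Big|\le D\,\|\na_z\varphi\|_{L^q(\dd r\,\mu_r)} .
\]
By the Hahn--Banach theorem, there is a vector field $b$ with $\|b\|_{L^p(\dd r\,\mu_r)}\le D$ and $\partial_r\mu_r+\mathrm{div}(b_r\mu_r)=0$ in the sense of distributions. For a weakly continuous curve in $\mathcal P_p$ that solves this equation, \cite[Theorem 8.3.1]{AGS} gives
\[
\W_p(\mu_0,\mu_1)\le\int_0^1\|b_r\|_{L^p(\mu_r)}\,\dd r\le D. \qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:mainW}]
The kernel $P_O$ preserves $\pi$ and does not increase $\W_p$. Hence $\W_p(\pi P,\pi)\le\W_p(\pi P_V,\pi)$. By Theorem~\ref{thm:contract},
\[
\W_p(\pi P^n,\pi)\le\sum_{k\ge0}8(1-\delta\rho)^{k/2}\,\W_p(\pi P,\pi)\le\frac{16}{\delta\rho}\,C_p\delta^3\sqrt d ,
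\]
and $\rho\ge m/2$. The same theorem bounds $\W_p(\nu P^n,\pi P^n)$.
\end{proof}

\subsection{Total variation bias}\label{sec:TV}

We may assume that $\delta\le\delta_0$, for a small numerical constant $\delta_0\le1/4$. Otherwise the right sides of \eqref{eq:mainX} and \eqref{eq:mainXV} exceed $2$ when $C$ is large enough.

The last few steps of the chain are handled by an energy estimate. Its order is familiar from the analysis of Metropolis-adjusted Langevin algorithms \cite{WSC}.

\begin{lem}\label{lem:energy}
$\|\pi P_V-\pi\|_{TV}\le C\delta^2\sqrt d$.
\end{lem}

\begin{proof}
Write $\Phi\circ\Psi_{-\delta}=\mathrm{id}+Y$. This diffeomorphism has Jacobian determinant $1$ and maps $\pi$ to $\pi P_V$. Since $\na^2H\le I_{2d}$, the relative entropy of $\pi P_V$ with respect to $\pi$ is
\[
\pi\big(H\circ(\mathrm{id}+Y)-H\big)\le\pi(\na H\cdot Y)+\tfrac12\|Y\|_2^2=\pi(\mathrm{tr}\,DY)+\tfrac12\|\mathcal E\|_2^2 .
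\]
By \eqref{eq:E}, $\|\mathcal E\|_2^2\le C\delta^4d$. By Lemma~\ref{lem:jac} with $r=1$ and $s=\delta$, the eigenvalues $\lambda_i$ of $DY$ satisfy $|\lambda_i|\le C\delta^2\le1/2$. Since $\sum_i\ln|1+\lambda_i|=0$, we get $|\mathrm{tr}\,DY|\le\sum_i|\lambda_i|^2\le C\delta^4d$. Pinsker's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mainX} and \eqref{eq:mainXV}]
Let $f\in\mathcal C^1_b$ with $|f|\le1$, and set $g_k=P_OP^kf=K^kP_Of$. Since $P^nf=P_OP_Vg_{n-1}$ and $(n-1)\delta\ge2$, Proposition~\ref{prop:reg}(iii) gives $|\nu P^nf-\pi P^nf|\le\mathcal I_n$. Next, $\pi P_O=\pi$ yields
\[
\pi P^nf-\pi f=\sum_{k=0}^{n-1}\Delta_k,\qquad\Delta_k=\pi(g_k\circ T_1)-\pi(g_k\circ T_0).
\]
Lemma~\ref{lem:energy} and \eqref{eq:speed} provide the two bounds
\begin{equation}\label{eq:two}
|\Delta_k|\le C\delta^2\sqrt d,\qquad|\Delta_k|\le C\delta^3\sqrt d\,\|\na g_k\|_\infty .
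\end{equation}
We write $t=k\delta$ and split the sum in two.

\emph{Terms with $t>2$.} By \eqref{eq:two} and Proposition~\ref{prop:reg}(iii), they contribute at most
\[
C\delta^2\sqrt d\int_0^\infty t^{-1/2}e^{-cmt}\,\dd t\le C\delta^2\sqrt{d/m}.
\]

\emph{Terms with $t\le2$, for general $f$.} By \eqref{eq:two} and Proposition~\ref{prop:reg}(i),
\[
|\Delta_k|\le C\sqrt d\,\min(\delta^2,\delta^{3/2}k^{-3/2})\qquad(k\ge2).
\]
The first bound in \eqref{eq:two} covers $k=0,1$. Splitting at $k=\delta^{-1/3}$, the sum is at most $C\delta^{5/3}\sqrt d$. This proves \eqref{eq:mainXV}.

\emph{Terms with $t\le2$, for $f$ depending only on $x$.} Now $g_k=K^kf$. The terms $k=0,1$ are again covered by \eqref{eq:two}, so let $k\ge2$. Since $t\ge\delta$, Proposition~\ref{prop:reg}(i) gives
\begin{equation}\label{eq:star}
|\na g_k\cdot y|\le C\delta^{-1}t^{-1/2}|y|_*,\qquad y\in\R^{2d}.
\end{equation}
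We apply \eqref{eq:formula} to $g=g_k$. By \eqref{eq:star}, the remainder is at most $C\delta^4\sqrt d\,t^{-1/2}$.

For the main term, fix $r$ and $s$, and let $\theta=(t+\delta-s)^{-1}\le1/t$. For a unit vector $a$, let $y=(a,-\theta a)$. Then
\[
|y|_*\le2,\qquad A_{\delta-s}\,y=t\theta\,(a,-a/t).
\]
The last vector points in the direction controlled by Proposition~\ref{prop:reg}(ii). By Lemma~\ref{lem:jac}, $J_{r,s}y$ differs from it by at most $C\delta^2$ in the norm $|\cdot|_*$. So \eqref{eq:chain} and \eqref{eq:star} give
\[
\|\na_xG_{r,s}-\theta\na_vG_{r,s}\|_\infty\le Ct^{-1/2}+C\delta t^{-1/2}.
\]
Since $|G_{r,s}|\le1$, \eqref{eq:Lb} yields $|\Lambda(G_{r,s})|\le C\sqrt d/t$. Therefore
\[
|\Delta_k|\le C\delta^3\sqrt d/t=C\delta^2\sqrt d/k .
\]
Summing over $k\le2/\delta$ gives $C\delta^2\sqrt d\,\ln(4/\delta)$, which proves \eqref{eq:mainX}.
\end{proof}

\subsection{Efficiency and optimality}\label{sec:end}

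We now return to the original units.

\begin{proof}[Proof of Corollary~\ref{cor:eff}]
If $\gamma=2\sqrt L$ and $\gamma\delta\le1$, then $3L\le\omega^2\le4L$ and $\rho\ge m/(3\sqrt L)$. The moment bound $\pi(|x-x_\star|^p)^{1/p}\le\sqrt{(d+p)/m}$ of \cite[Section 5]{Mon} also bounds $\W_{p,\omega}(\nu,\pi)$. In the three cases, choose $\delta\sqrt L$ equal to
\[
c_p\frac{\varepsilon^{1/2}}{(\kappa d)^{1/4}},\qquad c\,\frac{\varepsilon^{1/2}}{d^{1/4}(\sqrt\kappa+\ell)^{1/2}},\qquad c\min\Big(\frac{\varepsilon^{1/2}}{(\kappa d)^{1/4}},\frac{\varepsilon^{3/5}}{d^{3/10}}\Big),
\]
respectively. The bias terms of Theorem~\ref{thm:main} are then at most $\varepsilon/2$. So are the transient terms, once $n$ exceeds a large enough multiple of $\kappa\ell/(\delta\sqrt L)$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rmq:sharp}]
For $U=L|x|^2/2$, the Verlet map preserves $|v|^2+L(1-L\delta^2/4)|x|^2$. Hence
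\[
\pi_\delta=\mathcal N\big(0,\,L^{-1}(1-L\delta^2/4)^{-1}I_d\big)\otimes\mathcal N(0,I_d)
\]
is invariant. In each coordinate, the linear part of the recursion has determinant $\beta$ and trace $(1+\beta)(1-L\delta^2/2)$. It is therefore stable, and the chain converges to $\pi_\delta$.

The two lower bounds on the bias follow from
\begin{align*}
\W_2\big(\mathcal N(0,s^2I_d),\mathcal N(0,I_d)\big)&=\sqrt d\,|s-1|,\\
\|\mathcal N(0,s^2I_d)-\mathcal N(0,I_d)\|_{TV}&\ge c\min(1,\sqrt d\,|s^2-1|),
\end{align*}
the second being a case of \cite[Theorem 1.1]{DMR}. An accuracy $\varepsilon\le c$ for all $n\ge N$ thus forces $L\delta^2\le C\varepsilon/\sqrt d\le1$.

Started from $\nu$, the chain is a centered Gaussian process. Its covariance stays below that of $\pi_\delta$, because the covariance recursion is monotone. Each coordinate of the half-step velocity then has variance at most $2$, so each coordinate of $x_N$ has standard deviation at most $\sqrt2N\delta$. By the two formulas above, this standard deviation must be at least $1/(2\sqrt L)$. Hence $N\ge c/(\delta\sqrt L)\ge c\,d^{1/4}\varepsilon^{-1/2}$.
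\end{proof}

\end{document}
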